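\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[top=2.3cm,bottom=2.3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremNN}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\wH}{\omega_{\textnormal{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
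\newcommand{\ba}{\bar a}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Whitney Numbers of Higher-Weight Dowling Lattices]{Asymptotic Formul{\ae} for All Whitney Numbers \\ of Higher-Weight Dowling Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute asymptotically the Whitney numbers of the first kind, of every index, of the higher-weight Dowling lattices (HWDLs) $\mH(q,n,d)$. The first part of the paper concerns arbitrary geometries over $\F_q$. We bound their Whitney numbers by an explicit product that depends only on $q$, the dimension, and the number of points, and we give a criterion for the bound to be attained asymptotically.

In the second part we show that HWDLs attain it, with relative error $O(\log^2 n/n)$, whenever $C\log q\log(qn)\le d\le(1-1/q-\eps)n$. For fixed $q$, the lower limit on $d$ is best possible up to the constant. We also determine the leading term of every Whitney number as $q\to+\infty$, for all $n$ and $d$. Its coefficient is a Whitney number of the generic discriminantal arrangement of Manin and Schechtman. Both results are applied to the roots of the characteristic polynomial.
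\end{abstract}

\maketitle

\section*{Introduction and Motivation}

The characteristic polynomial of a set of points in a finite projective space counts the linear maps that vanish at none of the points. This theorem of Crapo and Rota~\cite{CR} is the basis of the \textit{Critical Problem}, and it gives the coefficients of the polynomial, the \textit{Whitney numbers of the first kind}, a central place in finite geometry; see \cite{Kung}.

The instance that corresponds to coding theory was isolated by Dowling~\cite{Dow71} in 1971. The \textit{higher-weight Dowling lattice} $\mH(q,n,d)$ consists of the subspaces of $\F_q^n$ spanned by vectors of Hamming weight at most $d$. Its Whitney numbers $w_i(q,n,d)$ determine how many linear codes of each dimension have minimum distance larger than $d$. Finding methods to study these lattices was singled out by Zaslavsky~\cite[Section 7.6]{Zas87} as an important problem in matroid theory.

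The characteristic polynomial is known for $d\le2$ by work of Dowling~\cite{Dow73}, and for $d\ge n-2$ by work of Bonin~\cite{Bon}. For general $d$, the closest earlier work is that of Ravagnani~\cite{Rav}, who computed $w_2(q,n,d)$, found the growth rate in $q$ of $w_i(q,n,d)$ for a few families of parameters, and gave upper bounds for the others. Related lattices are treated in~\cite{Zas22,CRZ}. Proofs of the MDS Conjecture have recently been announced~\cite{CH,MDS5,MDSall}, and there are precise results on the minimum distance of random codes~\cite{HHLT,YZ,MDSprob}. These concern individual values of the characteristic polynomial. We are not aware of an asymptotic formula for its coefficients when $i$ and $d$ are arbitrary. An exact formula would include the enumeration of plane arcs, which depends on the characteristic already for seven points~\cite{Gly,KKLPW}.

In this paper we compute all the Whitney numbers asymptotically, both as the length grows and as the field size grows. The main result is the following product formula.

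\begin{theoremNN}
For every $\eps>0$ there is a constant $C$ with the following property. Suppose that $C\log q\,\log(qn)\le d\le(1-1/q-\eps)n$, and let $M=\sum_{w=1}^d\binom nw(q-1)^{w-1}$. Then for all $0\le i\le n$ we have
$$(-1)^iw_i(q,n,d)=\left(1+O\left(\frac{\log^2n}{n}\right)\right)\prod_{j=1}^i\frac{M\,(1-q^{j-1-n})}{j+Mq^{j-n}},$$
where the implied constant depends only on $\eps$.
\end{theoremNN}

The range includes every fixed relative distance $0<\delta<1-1/q$ over a fixed field, as well as fields of size polynomial in $n$. The formula has a transition at the Gilbert--Varshamov dimension $n-\log_qM$. Its $j$-th factor is about $M/j$ below this dimension, and about $q^{n-j}$ from slightly above it.

One half of the theorem holds for all geometries. It follows that, in the range above, a HWDL asymptotically maximizes all the Whitney numbers at once among the geometries of its size.

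\begin{theoremNN}
Fix $\eta>0$ and let $n$ be large. For every set of $M$ points of $\F_q^n$ with $2qn^3\le M\le q^{(1-\eta)n}$, the $i$-th Whitney number is at most $1+O(\log^2n/n)$ times the above product in absolute value.
\end{theoremNN}

When $n$ is fixed and $q$ grows, a different lattice appears. Let $b_i(n,d)$ be the unsigned Whitney numbers of the generic \textit{discriminantal arrangement}~\cite{MS,Ath} whose hyperplanes are indexed by the $d$-subsets of an $n$-set; see Definition~\ref{def:D}. The next result settles, for all parameters, the asymptotic problem studied in~\cite[Section 10]{Rav}.

\begin{theoremNN}
Fix $n\ge d\ge1$ and let $k=n-d+1$. As $q\to+\infty$ we have
$$(-1)^iw_i(q,n,d)\sim\begin{cases}b_i(n,d)\,q^{i(d-1)}&\text{if }0\le i\le k,\\ b_k(n,d)\,q^{i(d-1)-\binom{i-k+1}{2}}&\text{if }k<i\le n.\end{cases}$$
\end{theoremNN}

These results do not determine the critical exponent of $\mH(q,n,d)$, and they give no new bound on the parameters of codes; Remark~\ref{rem:crit} describes the obstacle. They also leave some regimes open, notably that of bounded $d$ and $n\to+\infty$.

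The paper is organized as follows.
\begin{itemize}[leftmargin=\parindent]
\item After the preliminaries, in Section~\ref{sec:flags} we write Whitney numbers as averages of non-negative terms over random flags.
\item In Section~\ref{sec:upper} we prove the upper bound for arbitrary geometries, and in Section~\ref{sec:lower} we give a first-moment criterion for it to be attained.
\item In Section~\ref{sec:length} we verify the criterion for HWDLs, which yields the product formula.
\item Section~\ref{sec:field} treats the limit $q\to+\infty$.
\item In Section~\ref{sec:roots} we apply both formul{\ae} to the roots of the characteristic polynomial.
\end{itemize}

\section{Preliminaries}

\subsection{Geometries and Their Whitney Numbers}

We refer to~\cite[Chapter 3]{Sta} for lattice theory. Let $\mL$ be a geometric lattice of rank $r$, and write $\mu(x)$ for the value $\mu(0,x)$ of its M\"obius function. The $i$-th \textbf{Whitney number} $w_i(\mL)$ is the sum of $\mu(x)$ over the elements of rank $i$. The \textbf{characteristic polynomial} is $\chi(\mL;\lambda)=\sum_iw_i(\mL)\lambda^{r-i}$. We let $W_i(\mL)=(-1)^iw_i(\mL)$.

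\begin{notation}\label{not:main}
Throughout the paper $q$ is a prime power, $X=\F_q^n$, and $[n]=\{1,\dots,n\}$. Logarithms without a base are natural. A \textbf{point} is a $1$-dimensional subspace of $X$. Given a set $A$ of $M\ge1$ points, $\mL(A)$ is the lattice of subspaces spanned by subsets of $A$, and $W_i(A)=W_i(\mL(A))$. For $U\le X$ we denote by $N(U)$ the number of points of $A$ in $U$. Finally, we let
$$m_j=Mq^{j-n},\qquad \ba_j=m_j-m_{j-1},\qquad p_j=\frac{q^{n-j+1}-1}{q-1}.$$
Then $p_j\ba_j=M(1-q^{j-1-n})$, and the product in the introduction is
\begin{equation}\label{eq:P}
P_i=\prod_{j=1}^i\frac{p_j\ba_j}{j+m_j}.
\end{equation}
\end{notation}

\begin{theorem}[Crapo, Rota~\cite{CR}]\label{th:CR}
If $A$ spans $X$, then $\chi(\mL(A);q^r)$ is the number of linear maps $X\to\F_q^r$ whose kernel contains no point of $A$.
\end{theorem}

\subsection{Higher-Weight Dowling Lattices}

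Let $\wH$ denote the Hamming weight. For $1\le d\le n$, let $H$ be the set of vectors $v\in X$ with $1\le\wH(v)\le d$, and let $A$ be the set of points they span. The \textbf{higher-weight Dowling lattice} is $\mH(q,n,d)=\mL(A)$. It has rank $n$ and $M=|H|/(q-1)$ atoms. We write $W_i(q,n,d)$ for $W_i(A)$.

\begin{remark}\label{rem:sing}
If $r<d$, then every linear map $X\to\F_q^r$ vanishes at some non-zero vector supported on the first $d$ coordinates. By Theorem~\ref{th:CR}, the integers $1,q,\dots,q^{d-1}$ are roots of $\chi(\mH(q,n,d);\lambda)$.
\end{remark}

\section{Whitney Numbers and Random Flags}\label{sec:flags}

The formul{\ae} of~\cite[Section 3]{Rav} express Whitney numbers as alternating sums, whose leading terms cancel. We use instead the following standard consequence of Weisner's Theorem. It can also be obtained by averaging the broken circuit theorem over all orderings of the atoms.

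\begin{proposition}\label{prop:seq}
Let $\mL$ be a geometric lattice, and let $N(x)$ be the number of atoms below $x\in\mL$. For all $i\ge0$ we have
$$W_i(\mL)=\sum_{(x_1,\dots,x_i)}\ \prod_{j=1}^i\frac1{N(x_1\vee\dots\vee x_j)},$$
where the sum is over the sequences of atoms whose join has rank $i$.
\end{proposition}

\begin{proof}
Let $y$ have rank $i\ge1$ and let $x\le y$ be an atom. Weisner's Theorem~\cite[Section 3.9]{Sta} states that $\mu(y)=-\sum\mu(y')$, where $y'$ ranges over the elements of rank $i-1$ with $y'\vee x=y$. Average this identity over the $N(y)$ choices of $x$, iterate, and sum over $y$.
\end{proof}

\begin{notation}
Let $U_s\le X$ have dimension $s\ge1$. A \textbf{random flag above} $U_s$ is obtained by choosing, for $j=s+1,\dots,n$, a space $U_j$ uniformly among the $p_j$ spaces of dimension $j$ that contain $U_{j-1}$. We let $a_j=N(U_j)-N(U_{j-1})$.
\end{notation}

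\begin{corollary}\label{cor:flag}
For $1\le s\le i\le n$ we have
\begin{equation}\label{eq:flag}
W_i(A)=\sum_{(x_1,\dots,x_s)}\ \prod_{j=1}^s\frac1{N(U_j)}\cdot\E\left[\prod_{j=s+1}^i\frac{p_j\,a_j}{N(U_j)}\right].
\end{equation}
Here the sum is over the independent sequences of points of $A$, we let $U_j=x_1+\dots+x_j$ for $j\le s$, and the expectation is over a random flag above $U_s$. Moreover, for $s\le h<\ell\le n$,
\begin{equation}\label{eq:mean}
\E[a_\ell\mid U_s,\dots,U_h]\le\frac{\ba_\ell}{1-q^{h-n}}.
\end{equation}
\end{corollary}

\begin{proof}
Exactly $a_j$ points $x\in A$ satisfy $U_{j-1}+x=U_j$. Grouping the sequences in Proposition~\ref{prop:seq} by the flag they span gives~\eqref{eq:flag}. Given $U_h$, a point outside $U_h$ lies in $U_\ell$ but not in $U_{\ell-1}$ with probability $q^{\ell-h-1}/p_{h+1}$. Multiplying by $M$ gives~\eqref{eq:mean}.
\end{proof}

\section{An Upper Bound for Arbitrary Geometries}\label{sec:upper}

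In this section we show that no geometry with $M$ points has Whitney numbers noticeably larger than the products~\eqref{eq:P}.

\begin{theorem}\label{th:upper}
Let $\eta>0$, and let $n$ be sufficiently large in terms of $\eta$. If $A$ is a set of $M$ points with $2qn^3\le M\le q^{(1-\eta)n}$, then
$$W_i(A)\le\left(1+O(\log^2n/n)\right)P_i\quad\text{for all }0\le i\le n,$$
where the implied constant depends only on $\eta$.
\end{theorem}

The idea is to bound the product in~\eqref{eq:flag} by a monomial in the $a_j$ whose exponents lie between $0$ and $1$. Its expectation can then be estimated from~\eqref{eq:mean} alone.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $s=\lfloor n-\log_qM\rfloor$. Then $s\ge\eta n-1$ and $1/q<m_s\le1$. Since $\sum_{j\le s}m_j/j=O(1/s)$ and $\sum_{j\le s}q^{j-1-n}\le1/M$, we have
\begin{equation}\label{eq:head}
M^i/i!=(1+O(1/n))\,P_i\quad\text{for }i\le s.
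\end{equation}
The span of $j$ independent points of $A$ contains at least $j$ points of $A$. Thus $W_i(A)\le M^i/i!$ by Proposition~\ref{prop:seq}, which settles the case $i\le s$.

Suppose $i>s$, and fix a sequence $(x_1,\dots,x_s)$ in~\eqref{eq:flag}. For $j>s$ define
$$\nu_j=s+\sum_{\ell=s+1}^j\ba_\ell=s-m_s+m_j.$$
The weighted inequality between arithmetic and geometric means gives
$$N(U_j)\ge s+\sum_{\ell=s+1}^ja_\ell\ge\nu_j\prod_{\ell=s+1}^j\left(\frac{a_\ell}{\ba_\ell}\right)^{\ba_\ell/\nu_j}.$$
Therefore
\begin{equation}\label{eq:amgm}
\prod_{j=s+1}^i\frac{a_j}{N(U_j)}\le\prod_{j=s+1}^i\frac{\ba_j}{\nu_j}\cdot\prod_{\ell=s+1}^i\left(\frac{a_\ell}{\ba_\ell}\right)^{\kappa_\ell},\qquad\text{where }\kappa_\ell=1-\ba_\ell\sum_{j=\ell}^i\frac1{\nu_j}.
\end{equation}
We have $m_j\le\nu_j\le m_j+s$, and so $0\le1/m_j-1/\nu_j\le s/m_j^2$. Moreover, $\ba_\ell\sum_{j=\ell}^i1/m_j=1-q^{\ell-i-1}$ and $\ba_\ell\sum_{j\ge\ell}1/m_j^2\le1/m_\ell$. It follows that
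\begin{equation}\label{eq:kappa}
0<\kappa_\ell\le1,\qquad\kappa_\ell\le q^{\ell-i-1}+s/m_\ell.
\end{equation}
In particular, \eqref{eq:amgm} also holds when some $a_\ell$ is zero. We claim that
\begin{equation}\label{eq:claim}
\E\left[\prod_{\ell=s+1}^i(a_\ell/\ba_\ell)^{\kappa_\ell}\right]\le1+O(1/n).
\end{equation}

Choose $h$ with $n\le q^{n-h}<qn$. Then $m_h>1$, so $h>s$. If $i>h$, then \eqref{eq:kappa} and $M\ge2qn^3$ give
$$\sum_{\ell=h+1}^i\kappa_\ell\le1-q^{h-n}+\frac{2n}{m_{h+1}}\le1.$$
The product of the factors with $\ell>h$ is thus a concave function of $(a_{h+1},\dots,a_i)$. By Jensen's inequality and~\eqref{eq:mean}, its expectation given $U_s,\dots,U_h$ is at most $(1-1/n)^{-1}$. We remove the remaining factors one at a time, in decreasing order of $\ell$. Since $0<\kappa_\ell\le1$, the expectation of the $\ell$-th factor given $U_s,\dots,U_{\ell-1}$ is at most $(1-q^{\ell-1-n})^{-1}$. As $\sum_{\ell\le h}q^{\ell-1-n}\le1/n$, this proves~\eqref{eq:claim}.

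Combining \eqref{eq:flag}, \eqref{eq:head}, \eqref{eq:amgm} and \eqref{eq:claim}, we obtain
$$W_i(A)\le(1+O(1/n))\,\frac{M^s}{s!}\prod_{j=s+1}^i\frac{p_j\ba_j}{\nu_j}=(1+O(1/n))\,P_i\prod_{j=s+1}^i\left(1+\frac{j-s+m_s}{\nu_j}\right).$$
Finally, $\nu_j\ge\max\{s,2^{j-s-1}\}$, whence $\sum_{j>s}(j-s+1)/\nu_j=O(\log^2s/s)$. The theorem follows.
\end{proof}

\section{Geometries That Attain the Bound}\label{sec:lower}

We now show that the bound is attained whenever the span of random points of $A$ does not contain too many points of $A$ on average.

\begin{theorem}\label{th:lower}
Let $n$ be sufficiently large, and let $A$ be a set of $M\ge qn^{17}$ points. Let $x_1,\dots,x_n$ be chosen independently and uniformly from $A$, and let $V_j=x_1+\dots+x_j$. Suppose that
\begin{equation}\label{eq:hyp}
\E[N(V_j)-N(V_{j-1})]\le(1+n^{-8})(1+\ba_j)\quad\text{for all }1\le j\le n.
\end{equation}
Then $W_i(A)\ge(1-O(1/n))P_i$ for all $0\le i\le n$, with an absolute implied constant.
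\end{theorem}

\begin{proof}
Summing~\eqref{eq:hyp} gives
\begin{equation}\label{eq:EN}
\E[N(V_j)]\le(1+n^{-8})(j+m_j).
\end{equation}
Let $g$ be the least index with $m_g\ge n^8$. Since $m_0\le1$, we have $g\ge1$ and $m_g<qn^8$. Thus $q^{g-n}=m_g/M\le n^{-9}$, and in particular $g<n$.

Assume $i\ge1$ and let $s=\min\{i,g\}$. Denote by $\mE$ the event that $V_s$ has dimension $s$. By~\eqref{eq:EN},
$$1-\Pr(\mE)\le\sum_{j<s}\E[N(V_j)]/M=O(n^{-8}).$$
On $\mE$, let $U_j=V_j$ for $j\le s$ and continue with a random flag above $U_s$. Then \eqref{eq:flag} reads
\begin{equation}\label{eq:low}
W_i(A)=M^s\cdot\E\left[\one_{\mE}\prod_{j=s+1}^ip_ja_j\ \prod_{j=1}^i\frac1{N(U_j)}\right].
\end{equation}
Let $\mG\subseteq\mE$ be the event that, in addition, $a_j\ge(1-n^{-2})\ba_j$ for all $s<j\le i$. We claim that
\begin{equation}\label{eq:G}
\Pr(\mG)=1-O(n^{-3}).
\end{equation}

This is clear if $s=i$, so suppose $s=g<i$. Write $p=p_{g+1}$ and $\ba=\ba_{g+1}$. Then $\ba\ge n^8$ and $M/2\le p\ba\le M$. Let $F$ range over the $p$ spaces of dimension $g+1$ that contain $U_g$, and let $a_F=N(F)-N(U_g)$. We have $\sum_Fa_F=M-N(U_g)$, and so
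$$\sum_F(a_F-\ba)^2\le\sum_Fa_F^2-M\ba+2\ba\,N(U_g).$$
On $\mE$, the expectation of $N(V_{g+1})-N(V_g)$ given $x_1,\dots,x_g$ is $\sum_Fa_F^2/M$. Hence \eqref{eq:hyp} gives $\E[\one_{\mE}\sum_Fa_F^2]\le(1+O(n^{-8}))M\ba$. Using also $\Pr(\mE)=1-O(n^{-8})$ and $\E[N(V_g)]=O(n^{-9}M)$, we find
\begin{equation}\label{eq:var}
\E\left[\one_{\mE}\sum_F(a_F-\ba)^2\right]=O(n^{-8})\,p\ba^2.
\end{equation}
Fix $g<j\le i$ and let $r=q^{j-g-1}$. Then $\ba_j=r\ba$, and $a_j$ is the sum of $a_F$ over the $r$ spaces $F$ contained in $U_j$ but not in $U_{j-1}$. Each $F$ is one of these with probability $r/p$. By the Cauchy--Schwarz inequality and~\eqref{eq:var},
$$\E\left[\one_{\mE}(a_j-\ba_j)^2\right]\le\frac{r^2}{p}\,\E\left[\one_{\mE}\sum_F(a_F-\ba)^2\right]=O(n^{-8})\,\ba_j^2.$$
Chebyshev's inequality and a union bound over $j$ now give~\eqref{eq:G}.

By \eqref{eq:EN}, and by \eqref{eq:mean} with $h=g$ when $j>g$, we have $\E[\one_{\mE}N(U_j)]\le(1+O(n^{-8}))(j+m_j)$ for all $j\le i$. Thus
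$$\E[N(U_j)\mid\mG]\le(1+O(n^{-3}))(j+m_j).$$
The function $(y_1,\dots,y_i)\mapsto1/(y_1\cdots y_i)$ is convex for positive arguments. Restricting \eqref{eq:low} to $\mG$ and applying Jensen's inequality, we conclude that
$$W_i(A)\ge\Pr(\mG)\,(1-n^{-2})^n\,M^s\prod_{j=s+1}^ip_j\ba_j\ \prod_{j=1}^i\frac1{\E[N(U_j)\mid\mG]}\ge(1-O(1/n))\,P_i,$$
where the last step uses $M\ge p_j\ba_j$ for $j\le s$.
\end{proof}

\section{HWDL -- Asymptotics as the Length Grows}\label{sec:length}

In this section we prove the product formula.

\begin{theorem}\label{th:main}
For every $0<\eps<1$ there is a constant $C$ such that, whenever
\begin{equation}\label{eq:range}
C\log q\,\log(qn)\le d\le(1-1/q-\eps)n,
\end{equation}
we have $W_i(q,n,d)=(1+O(\log^2n/n))P_i$ for all $0\le i\le n$. Here $M$ is the number of atoms of $\mH(q,n,d)$, and the implied constant depends only on $\eps$.
\end{theorem}

To verify~\eqref{eq:hyp} we need two estimates for a random walk on $X$. The use of such a walk to count linear relations among vectors of small weight goes back at least to Calkin~\cite{Cal}.

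\begin{notation}
We assume~\eqref{eq:range}, with $C$ sufficiently large in terms of $\eps$. This forces $n$ and $d$ to be large as well. We let $\delta=d/n$ and $\theta=1-1/q$. The vectors $y_1,y_2,\dots$ are independent and uniform in $H$, and $Y_t=y_1+\dots+y_t$.
\end{notation}

\begin{lemma}\label{lem:short}
There is $c=c(\eps)>0$ such that $\Pr(Y_t\in H)\le\exp(-c\min\{td,n\})$ for all $t\ge2$.
\end{lemma}

\begin{proof}
Let $z\in X$ have independent coordinates, each of which is zero with probability $1-\delta$ and otherwise uniform in $\F_q^*$. Since $\delta\le\theta$, the probability $\Pr(z=v)$ does not increase with $\wH(v)$. Moreover, $\Pr(\wH(z)=d)\ge1/(n+1)$, because $d$ is a mode of $\wH(z)$. Hence
\begin{equation}\label{eq:dom}
\Pr(y_1=v)\le(n+1)\Pr(z=v)\quad\text{for all }v\in X.
\end{equation}
In a sum of $u$ independent copies of $z$, each coordinate is non-zero with probability $\delta_u=\theta(1-(1-\delta/\theta)^u)$. As $\delta_u\le\theta$, adding a fixed vector does not decrease this probability.

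Take $u=\min\{t,\lceil n/d\rceil\}$, so that $2\le u\le2/\delta$. Conditioning on $y_{u+1},\dots,y_t$ and using~\eqref{eq:dom} gives
$$\Pr(Y_t\in H)\le(n+1)^u\Pr(\operatorname{Bin}(n,\delta_u)\le d).$$
We have $\delta_u\ge\delta_2\ge(1+\eps)\delta$ and $\delta_u\ge(1-e^{-u\delta})/2\ge u\delta/5$. By the Chernoff bound, the last probability is at most $\exp(-\eps^2n\delta_u/8)\le\exp(-\eps^2ud/40)$. Since $ud\ge\min\{td,n\}$ and $\log(n+1)\le\eps^2d/80$, we may take $c=\eps^2/80$.
\end{proof}

The second estimate relies on a bound for Krawtchouk polynomials of the type proved in~\cite{HKS}. A short proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem:kraw}
Let $n\ge6$, let $T\subseteq[n]$, and let $x=\min\{|T|,n-|T|\}$. If $S$ is a uniform $w$-subset of $[n]$ with $w\le n/2$, then $|\E[(-1)^{|S\cap T|}]|\le\exp(-wx/(8n))$.
\end{lemma}

\begin{lemma}\label{lem:long}
There is $C_1=C_1(\eps)$ such that, for all $t\ge t_0=C_1(n/d)\log(qn)$ and all $v\in X$,
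$$\Pr(Y_t=v)\le(1+n^{-9})\,q^{-n}.$$
\end{lemma}

\begin{proof}
Fix a non-trivial additive character $\psi$ of $\F_q$, and let $\varphi(\xi)=\E[\psi(\xi\cdot y_1)]$ for $\xi\in X$. By Fourier inversion it suffices to show that $\sum_{\xi\ne0}|\varphi(\xi)|^t\le n^{-9}$.

For $w\le d$, the numbers of vectors of weights $w$ and $w-1$ have ratio $(q-1)(n-w+1)/w\ge1+\eps$. Therefore $\Pr(\wH(y_1)=d)\ge\eps/2$, and
\begin{equation}\label{eq:mgf}
\E\left[e^{-\wH(y_1)/8}\right]\le e^{-d/16}+d(1+\eps)^{-d/2}\le e^{-c'd}
\end{equation}
for some $c'=c'(\eps)$ with $0<c'\le\eps$.

Let $T$ be the support of $\xi$. Given the support $S$ of $y_1$, the expectation of $\psi(\xi\cdot y_1)$ is $(-1/(q-1))^{|S\cap T|}$. Put $x=|T|$ if $q\ge3$, and $x=\min\{|T|,n-|T|\}$ if $q=2$. Given only $\wH(y_1)=w$, the expectation has absolute value at most $e^{-wx/(8n)}$. For $q=2$ this is Lemma~\ref{lem:kraw}. For $q\ge3$ it follows from Maclaurin's inequality, which gives $\E[2^{-|S\cap T|}]\le(1-x/(2n))^w$. By Jensen's inequality and~\eqref{eq:mgf},
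$$|\varphi(\xi)|\le\E\left[e^{-\wH(y_1)/8}\right]^{x/n}\le e^{-c'dx/n}.$$
The only non-zero $\xi$ with $x=0$ is the all-one vector for $q=2$. In this case both weights $d$ and $d-1$ have probability at least $\eps d/(2n)$, so $|\varphi(\xi)|\le1-\eps d/n\le e^{-c'd/n}$.

Let $C_1=11/c'$ and $\rho=e^{-c'td/n}\le(qn)^{-11}$. Each value $x\ge1$ is taken by at most $2\binom nxq^x$ vectors. Thus
\begin{equation*}
\sum_{\xi\ne0}|\varphi(\xi)|^t\le\rho+2\left((1+q\rho)^n-1\right)\le n^{-9}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first check the assumptions on $M$. Taking $w=\min\{d,\lfloor n/2\rfloor\}\ge d/2$, we have $M\ge\binom nw(q-1)\ge2^{w-1}q\ge qn^{17}$. On the other hand, $M\le q^{nh_q(\theta-\eps)}$, where $h_q$ is the $q$-ary entropy function. We have $h_q(\theta-\eps)<1$ for each admissible $q$, and also $h_q(\theta-\eps)\le1-\eps+\log_q2$. Hence $M\le q^{(1-\eta)n}$ for some $\eta=\eta(\eps)>0$. By Theorems~\ref{th:upper} and~\ref{th:lower}, it remains to verify~\eqref{eq:hyp}.

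Let $x_j=\langle y_j\rangle$. A point of $A$ that lies in $V_j$ but not in $V_{j-1}$ is spanned by a vector of $H$ of the form $y_j+\sum_{\ell<j}c_\ell y_\ell$. Since $H$ is invariant under non-zero scalars,
$$\E[N(V_j)-N(V_{j-1})]\le\sum_{t=1}^j\binom{j-1}{t-1}(q-1)^{t-1}\Pr(Y_t\in H).$$
The term with $t=1$ equals $1$. By Lemma~\ref{lem:long}, the terms with $t\ge t_0$ contribute at most
$$(1+n^{-9})\,q^{j-1}\,|H|\,q^{-n}=(1+n^{-9})\,\ba_j.$$
Let $\tau=t_0/n\le C_1/(C\log q)$. By Lemma~\ref{lem:short}, the remaining terms contribute at most
$$\sum_{t\ge2}(qn)^te^{-ctd}+e^{-cn}\sum_{t\le\tau n}\binom ntq^t\ \le\ \sum_{t\ge2}\left(qne^{-cd}\right)^t+e^{-cn}\left(\frac{eq}{\tau}\right)^{\tau n}.$$
For $C$ large we have $cd\ge11\log(qn)$ and $\tau\log(eq/\tau)\le c/2$, so the right-hand side is at most $n^{-8}$. This establishes~\eqref{eq:hyp}.
\end{proof}

\begin{example}
Fix $q$ and $0<\delta<1-1/q$, and let $h=h_q(\delta)$. The M\"obius invariant of $\mH(q,n,\lfloor\delta n\rfloor)$ has absolute value $W_n\sim P_n$. In particular, $\log_qW_n=(h-h^2/2)n^2+O(n\log n)$.
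\end{example}

We close the section by showing that, for fixed $q$, the lower limit in~\eqref{eq:range} has the right order.

\begin{proposition}
Fix $q$. If $1\le d\le(\log n)/3$, then $W_n(q,n,d)/P_n\to0$ as $n\to+\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:seq}, $W_n$ is at most $M^n/n!$ times the probability that the supports of $n$ random atoms cover $[n]$. For large $n$, the expected number of uncovered coordinates is at least $n(1-d/n)^n\ge n^{2/3}/2$. Changing one atom changes the number of uncovered coordinates by at most $d$. By the bounded differences inequality, the probability is at most $\exp(-n^{1/3}/(2d^2))$. On the other hand,
$$\frac{n!\,P_n}{M^n}\ge\frac14\prod_{j=1}^n(1+m_j)^{-1}\ge\exp\left(-O(\log^2M)\right),$$
and $\log M=O(\log^2n)$.
\end{proof}

\section{HWDL -- Asymptotics as the Field Size Grows}\label{sec:field}

In this section $n\ge d\ge1$ are fixed, $k=n-d+1$, and all estimates are for $q\to+\infty$.

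\begin{definition}\label{def:D}
Let $S_1,\dots,S_i$ be $d$-subsets of $[n]$, and write $S_T=\bigcup_{\ell\in T}S_\ell$. We call them \textbf{independent} if
$$|S_T|\ge|T|+d-1\quad\text{for all non-empty }T\subseteq[i].$$
This defines a simple matroid of rank $k$ on the $d$-subsets of $[n]$, namely the one induced by the increasing submodular function $|S_T|-d+1$; see \cite[Section 11.1]{Oxl}. We denote its lattice of flats by $\mD(n,d)$, and let $b_i(n,d)=W_i(\mD(n,d))$.
\end{definition}

The matroid is a Dilworth truncation of the Boolean algebra. By a theorem of Athanasiadis~\cite{Ath}, $\mD(n,d)$ is the intersection lattice of the discriminantal arrangement~\cite{MS} of $n$ sufficiently generic vectors in $\mathbb R^{d-1}$. We will only use the definition. It shows that, if $S_1,\dots,S_j$ are independent, then a $d$-subset $S$ lies in their closure if and only if
\begin{equation}\label{eq:closure}
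S\subseteq S_T\ \text{ for some non-empty }T\subseteq[j]\text{ with }|S_T|=|T|+d-1.
\end{equation}

\begin{theorem}\label{th:field}
We have
$$W_i(q,n,d)=(1+O(1/q))\cdot\begin{cases}b_i(n,d)\,q^{i(d-1)}&\text{if }0\le i\le k,\\ b_k(n,d)\,q^{i(d-1)-\binom{i-k+1}2}&\text{if }k<i\le n.\end{cases}$$
\end{theorem}

\begin{proof}
We treat the two ranges separately.

\underline{Case 1}: $i\le k$. We use Proposition~\ref{prop:seq}, in which every term is at most $1$. The sequences that involve an atom of weight smaller than $d$ contribute $O(q^{i(d-1)-1})$.

Now fix $d$-subsets $S_1,\dots,S_i$. There are $(q-1)^{i(d-1)}$ sequences of atoms with these supports. We represent them as the rows of an $i\times n$ matrix $G$. Call $G$ \textit{generic} if every minor that is not identically zero, as a polynomial in the entries on the supports, is non-zero. All but a fraction $O(1/q)$ of the matrices are generic. For generic $G$, the rank of every submatrix is the largest size of a matching in its support~\cite{Edm}. By the defect form of Hall's Theorem, for $j\le i$ and $S\subseteq[n]$ the coefficient vectors that combine the first $j$ rows into a vector supported in $S$ form a space of dimension
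\begin{equation}\label{eq:defect}
\max_{T\subseteq[j]}\left(|T|-|S_T\setminus S|\right).
\end{equation}
Let $U_j$ be the span of the first $j$ rows of a generic $G$.

Suppose that $S_1,\dots,S_i$ are not independent. Choose a non-empty $T$ with $|S_T|\le|T|+d-2$ and a $d$-subset $S\subseteq S_T$. Then \eqref{eq:defect} is at least $2$ for $j=i$. Either the rows of $G$ are dependent, and the sequence does not occur in the sum, or $N(U_i)\ge q+1$. These sequences thus contribute $O(q^{i(d-1)-1})$.

Suppose that $S_1,\dots,S_i$ are independent. Then \eqref{eq:defect} is zero for $|S|<d$. So the rows of $G$ are independent, and $U_j$ has no non-zero vector of weight smaller than $d$. For $|S|=d$, the value of \eqref{eq:defect} is $1$ if \eqref{eq:closure} holds and $0$ otherwise. Hence $N(U_j)$ is the size of the closure of $\{S_1,\dots,S_j\}$.

Summing over the supports and applying Proposition~\ref{prop:seq} to $\mD(n,d)$, we obtain $W_i(q,n,d)=b_i(n,d)q^{i(d-1)}+O(q^{i(d-1)-1})$. The same proposition shows that $b_i(n,d)>0$.

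\underline{Case 2}: $i>k$. By Remark~\ref{rem:sing} we can write
\begin{equation}\label{eq:factor}
\chi(\mH(q,n,d);\lambda)=\prod_{r=0}^{d-2}(\lambda-q^r)\cdot\sum_{j=0}^k(-1)^jc_j\lambda^{k-j}.
\end{equation}
Then $W_j(q,n,d)=\sum_\ell c_{j-\ell}\,\sigma_\ell$ for all $j$, where $\sigma_\ell$ is the $\ell$-th elementary symmetric function of $1,q,\dots,q^{d-2}$. For $0\le\ell\le d-1$ we have $\sigma_\ell=(1+O(1/q))q^{\ell(d-1)-\binom{\ell+1}2}$. By Case 1 and induction on $j$,
\begin{equation}\label{eq:c}
c_j=(1+O(1/q))\,b_j(n,d)\,q^{j(d-1)}\quad\text{for }0\le j\le k.
\end{equation}
The term $c_{i-\ell}\sigma_\ell$ therefore has order $q^{i(d-1)-\binom{\ell+1}2}$. The smallest admissible value is $\ell=i-k$, and its term dominates the others by a factor of order at least $q$. The desired estimate follows.
\end{proof}

\begin{example}\label{ex:b2}
A flat of rank $2$ of $\mD(n,d)$ consists either of two sets or of all $d$-subsets of a $(d+1)$-set. Therefore
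$$b_1(n,d)=\binom nd,\qquad b_2(n,d)=\binom{b_1(n,d)}2-\binom d2\binom n{d+1}.$$
For $d=n-2$ this gives $b_2=\frac18n^4-\frac34n^3+\frac{19}8n^2-\frac{11}4n$, the coefficient found in~\cite[Section 10]{Rav}.
\end{example}

\section{HWDL -- Roots of the Characteristic Polynomial}\label{sec:roots}

The lattice $\mH(q,n,d)$ is supersolvable for $d\le2$ and for $d\ge n-1$, and its characteristic polynomial then has integer roots~\cite{Bon}. Examples in~\cite[Section 5]{Rav} show that for other $(n,d)$ the splitting of the polynomial can depend on $q$. We now show that it can only split for finitely many $q$.

\begin{corollary}\label{cor:nonreal}
Fix $n\ge d\ge1$. The roots of $\chi(\mH(q,n,d);\lambda)$ are $1,q,\dots,q^{d-2}$, together with $n-d+1$ numbers which, divided by $q^{d-1}$, converge to the roots of $\chi(\mD(n,d);\lambda)$ as $q\to+\infty$. If $3\le d\le n-2$, then some root is not real for all sufficiently large $q$.
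\end{corollary}

The first statement follows from \eqref{eq:factor} and~\eqref{eq:c}. The second is proved in Appendix~\ref{app}. For long codes, we show that every power of $q$ almost up to $M$ is close to a root.

\begin{corollary}\label{cor:theta}
Fix $q$, $\eps$ and $\gamma>0$. Assume~\eqref{eq:range} and that $n$ is sufficiently large. For every integer $r\ge0$ with $q^r\le M/n^2$, the polynomial $\chi(\mH(q,n,d);\lambda)$ has a real root between $(1-\gamma)q^r$ and $(1+\gamma)q^r$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:sing} we may assume $r\ge d$. Consider any sequence of admissible parameters with $n\to+\infty$, and let $j=n-r$. Both $r$ and $j$ tend to infinity. The ratios
$$\rho_u=\frac{P_u}{P_{u-1}}=\frac{q^{n-u+1}-1}{q+uq^{n-u+1}/M}$$
satisfy $\rho_{j+\ell}\sim q^{r-\ell}$ for each fixed $\ell\in\Z$. For all admissible $\ell\ge0$ they also satisfy $\rho_{j+\ell}\le q^{r-\ell}$ and $\rho_{j-\ell}\ge q^r\min\{q^\ell,n\}/4$. By Theorem~\ref{th:main} and dominated convergence, for $1/2\le z\le2$ we have
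$$\frac{\chi(\mH(q,n,d);q^rz)}{w_j(q,n,d)\,(q^rz)^r}=\sum_{\ell=-j}^r(-1)^\ell\,\frac{W_{j+\ell}}{W_j}\,(q^rz)^{-\ell}\ \longrightarrow\ \sum_{\ell\in\Z}(-1)^\ell q^{-\ell(\ell+1)/2}z^{-\ell}.$$
By Jacobi's triple product identity, the limit is $\prod_{u\ge1}(1-q^{-u})(1-q^{-u}z^{-1})(1-q^{1-u}z)$. It changes sign at $z=1$, and the result follows.
\end{proof}

\begin{remark}\label{rem:crit}
By Theorem~\ref{th:CR}, a code of dimension $n-r$ and minimum distance larger than $d$ exists precisely when $q^r$ is not a root. Corollary~\ref{cor:theta} shows that, for $r\le\log_qM-2\log_qn$, there is a root close to $q^r$ whether or not such a code exists. Deciding whether it equals $q^r$ is beyond the accuracy of Theorem~\ref{th:main}.
\end{remark}

\appendix
\section{Some Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kraw}]
We may assume $x,w\ge1$. Let $f=\lceil x/2\rceil\le n/3$, and choose $f$ disjoint pairs $\{u_\ell,v_\ell\}$ with $u_\ell\in T$ and $v_\ell\notin T$. Say that $S$ \textit{splits} a pair if it contains exactly one of its elements. Exchanging the elements of the first split pair is an involution that reverses the sign $(-1)^{|S\cap T|}$. It thus suffices to show that no pair is split with probability at most $e^{-fw/(4n)}$.

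Condition on $R=\{\ell\mid u_\ell\in S\}$, and let $r=|R|$. The rest of $S$ is a uniform $(w-r)$-subset of the other $n-f$ elements. If $r\ge\min\{f,w\}/2$, then $r\ge fw/n$. In this case $S$ contains all the $v_\ell$ with $\ell\in R$ with probability at most $(3/4)^r\le e^{-fw/(4n)}$. Otherwise, $S$ avoids all the $v_\ell$ with $\ell\notin R$ with probability at most $e^{-(f-r)(w-r)/n}\le e^{-fw/(4n)}$.
\end{proof}

\begin{proof}[Proof of the second statement of Corollary~\ref{cor:nonreal}]
It suffices to show that $\chi(\mD(n,d);\lambda)$ has a non-real root. Let $m=n-d\ge2$ and $b=\binom nd$. One root is $1$. By Example~\ref{ex:b2}, the other $m$ roots have sum $b-1$ and sum of squares $b-1+bm\,d(d-1)/(d+1)$. If they were all real, the Cauchy--Schwarz inequality would give
\begin{equation}\label{eq:real}
(b-1)(b-1-m)\le bm^2\,\frac{d(d-1)}{d+1}.
\end{equation}
For $m=2$ this reduces to $d^2-d-4\le0$, which fails for $d\ge3$.

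For $m\ge3$, Eq.~\eqref{eq:real} implies $b-m-2<m^2d(d-1)/(d+1)$. When $d=3$, the left-hand side exceeds the right-hand side by $(m^3-3m^2+5m-6)/6>0$. Increasing $d$ by one, with $m$ fixed, increases the left-hand side by $\binom{m+d}{m-1}\ge\binom{m+3}4\ge m^2$ and the right-hand side by less than $m^2$. Thus \eqref{eq:real} fails for all $d\ge3$.
\end{proof}

\end{document}
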